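\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathbf{1}}
\newcommand\ii{\mathbf{i}}
\newcommand\HH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\Div}{div}

\title[The active zone of Robin harmonic measure]{The active zone of Robin harmonic measure and Bourgain's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the largest possible size of the part of the boundary that carries the Robin harmonic measure. Let $D_n$ be the supremum of the Hausdorff dimensions of Dirichlet harmonic measures in $\R^n$, $n\ge3$. If the permeability is at least $1/r$ and $D>D_n$, then the flux through the thick part of the boundary is carried, up to a power of $r$, by $Cr^{-D}$ balls of radius $r$. The constants do not depend on the connectivity or regularity of the domain, nor on an upper bound for the permeability. The exponent $D_n$ and the threshold $1/r$ are both sharp. In $\R^3$ one can take $D=2.083$.
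\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Robin problem
\begin{equation}\label{eqn:Robin}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_\nu u+au=af&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge3$, with a variable permeability $a\ge0$. The solution is $u(X)=\int f\,d\omega_a^X$, where $\omega_a^X$ is the Robin harmonic measure. This measure records where a semi-permeable membrane absorbs the particles emitted at $X$. A set that carries most of it is called an \emph{active zone}.

For the Dirichlet problem, the size of the active zone is measured by
\[
\dim\omega_\Omega=\inf\{\dim_H E:\ \omega_\Omega(\partial\Omega\setminus E)=0\},\qquad
D_n=\sup_{\Omega\subset\R^n}\dim\omega_\Omega,
\]
where $\omega_\Omega$ is the usual harmonic measure. The number $n-D_n$ is Bourgain's constant. One has $D_2=1$ \cite{JW}, while $n-1<D_n<n$ for $n\ge3$ \cite{Wol,Bou}. After the explicit estimates of \cite{BG,ABG,Gap}, Badger and Jain \cite{BJ} recently proved that
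\begin{equation}\label{eqn:BJ}
D_n<n-1+e^{-2},\qquad D_3<2.083.
\end{equation}

The physics literature, see e.g.\ \cite{Sap}, suggests that a Robin membrane is screened in the same way once $a$ is large. This cannot be seen in the Hausdorff dimension. In one-sided NTA domains with Ahlfors regular boundary, $\omega_a^X$ is mutually absolutely continuous with respect to $a\,d\sigma$, where $\sigma$ is the boundary measure. This was proved in \cite{DDEMM} for constant $a$, and in \cite{MP,WYY} for variable $a$. The Green function estimates of \cite{DDEFMM} show, again in one-sided NTA domains, that $\omega_a^X$ behaves like an average of $\omega_\Omega$ above a scale determined by $a$. What remains is to understand how the flux can be distributed at that scale when the shape is arbitrary; compare the questions raised in \cite{EFM}.

We show that the optimal bound is given exactly by $D_n$. A point $x\in\partial\Omega$ is called \emph{$(r,c_0)$-thick} if
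\[
\HH^{n-1}_\infty(B(x,r)\setminus\Omega)\ge c_0r^{n-1},
\]
where $\HH^{n-1}_\infty$ is the Hausdorff content. This holds, for instance, when $B(x,r)\setminus\Omega$ projects onto a set of area $\gtrsim r^{n-1}$ in some hyperplane. The condition involves a single scale. Its role is to discard clouds of tiny obstacles, which act as a volume absorption \cite{CM}.

\begin{thm}[Upper bound for the active zone]\label{thm:main}
Let $D>D_n$, $R\ge1$ and $c_0>0$. There exist $\kappa=\kappa(n,D)>0$ and $C=C(n,D,R,c_0)$ such that the following holds. Let $\Omega$ be a Lipschitz domain with $B(X,1)\subset\Omega\subset B(X,R)$, let $\sigma=\HH^{n-1}|_{\partial\Omega}$, let $0<r<1$, and let $a\in L^q(\sigma)$, $q>n-1$, satisfy $a\ge1/r$. Then there is a union $E$ of at most $Cr^{-D}$ balls of radius $r$ such that
\[
\omega_a^X\bigl(\{x\in\partial\Omega\setminus E:\ x\text{ is $(r,c_0)$-thick}\}\bigr)\le Cr^\kappa.
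\]
\end{thm}

The Lipschitz character of $\Omega$, the area of $\partial\Omega$ and the norm of $a$ do not enter the constants.

\begin{thm}[Sharpness of the exponent and of the threshold]\label{thm:sharp}
Let $0\le\gamma\le1$ and $D<D_n+\frac{1-\gamma}{2}(n-D_n)$. There is $c>0$ such that, for all small $r$, there is a smooth domain with $B(X,1)\subset\Omega\subset B(X,48\sqrt n)$ and the following properties. Every boundary point is $(r,c)$-thick and, for the constant permeability $a=r^{-\gamma}$,
\[
\omega_a^X(\partial\Omega\setminus E)\ge c
\]
whenever $E$ is a union of at most $r^{-D}$ balls of radius $r$.
\end{thm}

The case $\gamma=1$ shows that $D_n$ cannot be lowered in Theorem \ref{thm:main}. The case $\gamma<1$ shows that $1/r$ cannot be replaced by a smaller power of $1/r$. So finding the largest active zone of a smooth Robin membrane is the same problem as finding Bourgain's constant. In $\R^3$, and for constant $a$, a flat membrane uses about $a^2$ balls of radius $1/a$, out of the $a^3$ available. By Wolff's theorem some shapes gain a power of $a$. By \eqref{eqn:BJ}, no thick membrane uses more than $Ca^{2.083}$ balls.

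In the setting of \cite{MP} the boundary may be fractal, and the permeability may vanish on a large part of it.

\begin{thm}[Ahlfors regular boundaries]\label{thm:ADR}
Let $\Omega$ be a one-sided NTA domain with $B(X,1)\subset\Omega\subset B(X,R)$, and let $\sigma$ be a $d$-Ahlfors regular measure on $\partial\Omega$, $n-2<d<n$. Let $0\le a\in L^q(\sigma)$, $q>\frac d{d-n+2}$, let $0<r<1$ and $\vartheta>0$, and assume that
\[
\sigma\bigl(\{y\in B(x,r):\ a(y)\ge r^{n-2-d}\}\bigr)\ge\vartheta\,\sigma(B(x,r))\qquad\text{for all }x\in\partial\Omega.
\]
Then, for each $D>D_n$, there is a union $E$ of at most $Cr^{-D}$ balls of radius $r$ with
\[
\omega_a^X(\partial\Omega\setminus E)\le Cr^\kappa,\qquad \sigma(E)\le Cr^{d-D}.
\]
Here $C$ and $\kappa>0$ depend only on $D$, $R$, $\vartheta$ and the geometric constants of $(\Omega,\sigma)$.
\end{thm}

For constant $a=r^{n-2-d}$, the measure $\omega_a^X$ is comparable to a multiple of $\sigma$ on each ball of radius $r$ \cite{DDEMM,MP}. When $d>D_n$, it is nevertheless concentrated on a polynomially small fraction of these balls. In particular, for every such domain, the power loss in the large scale estimates of \cite{DDEMM,MP} cannot be removed.

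Both upper bounds come from a statement about subharmonic functions. Write $M_v(x,r)$ for the mean of $v$ over $\partial B(x,r)$.

\begin{thm}[Order of vanishing]\label{thm:vanish}
Let $\beta>D_n-n+2$. There exist $C$ and $\kappa>0$, depending only on $n$ and $\beta$, such that every subharmonic function $v:B(0,4)\to[0,1]$, with Riesz measure $\mu=\Delta v$, satisfies
\begin{equation}\label{eqn:vanish}
\mu\bigl(\{x\in B(0,1):\ M_v(x,r)\le r^\beta\}\bigr)\le Cr^\kappa,\qquad 0<r<1.
\end{equation}
This fails for every $\beta<D_n-n+2$.
\end{thm}

The paper is organized as follows. Section 2 fixes the notation and recalls the results that we use. In Section 3 we turn a subharmonic function that vanishes too fast into a Cantor set whose harmonic measure has large dimension. Section 4 deduces Theorem \ref{thm:vanish}. Section 5 contains the estimates for Robin solutions, and Section 6 the proofs of Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:ADR}.

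For one fixed NTA domain and constant $a$, a version of Theorem \ref{thm:ADR} without a rate can be obtained by combining \cite{DDEFMM} with the definition of $D_n$. Two new ingredients give the uniform and sharp results above. The first is that, in any domain, the Robin Green function becomes exactly subharmonic away from its pole after it is extended by zero and averaged against an exponential kernel of width $1/\inf a$ (Lemma \ref{lem:regularize}). This replaces the Harnack chains and Poincar\'e inequalities of the earlier papers. The second is Theorem \ref{thm:vanish}, which converts the asymptotic quantity $D_n$ into a power estimate valid at every scale, with no loss in the exponent.

Several ideas are borrowed. Iterating a finite configuration to obtain a fractal goes back to Carleson and Jones \cite{CJ} and Makarov \cite{Mak}. Replacing a potential by small obstacles of the right capacity is the mechanism of \cite{CM}. The selection of scales in Section 4 is Pliss's lemma \cite{Pli}. Viewing a Robin solution as a $BV$ function on $\R^n$ is familiar from \cite{BuG}.

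\section{Set up and a comparison principle}
Let $N(x)=c_n|x|^{2-n}$ satisfy $-\Delta N=\delta_0$. We write $[A]_t$ for the open $t$-neighborhood of a set $A$, and $\Delta(x,t)=B(x,t)\cap\partial\Omega$. For the standard potential theory used below, see \cite{Lan}.

Let $v\ge0$ be subharmonic near $\overline B(x,t)$, with $\mu=\Delta v$. Then $M_v(x,s)$ decreases to $v(x)$ as $s\downarrow0$, and for $0<s<t$
\begin{equation}\label{eqn:jensen}
M_v(x,t)-M_v(x,s)=(n-2)c_n\int_s^t\mu(B(x,\rho))\,\rho^{1-n}\,d\rho .
\end{equation}
From this formula and the Poisson integral we get
\begin{gather}
\mu(B(x,t/2))\le Ct^{n-2}M_v(x,t),\qquad \sup_{\overline B(x,t/2)}v\le CM_v(x,t),\label{eqn:upper}\\
M_v(x,t)\le M_v(x,s)+Cs^{2-n}\mu(B(x,t)).\label{eqn:drop}
\end{gather}

For a compact set $F$, let $\mu_F$ be the equilibrium measure, $\Capa F=\mu_F(F)$, and $U_F=1-N*\mu_F$. The function $U_F$ is subharmonic, takes values in $[0,1]$, is harmonic off $F$, and vanishes quasi-everywhere (q.e.) on $F$. The next lemma is classical.

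\begin{lem}[Comparison]\label{lem:compare}
Let $O$ be an open ball or cube and let $F\subset O$ be compact. Let $U_1,U_2\ge0$ be bounded and subharmonic near $\overline O$, harmonic off $F$, and zero q.e.\ on $F$. If $U_1\le U_2$ on $\partial O$, then $U_1\le U_2$ and $\Delta U_1\le\Delta U_2$ in $O$.
\end{lem}

\begin{proof}
By the maximum principle, $f=U_2-U_1\ge0$. Moreover $f\in W^{1,2}(O)$, and $\Delta f$ is carried by $F$ and does not charge polar sets. Given $0\le\zeta\in C_c^\infty(O)$, we test with $\zeta(1-f/t)_+$ and obtain
\[
\int\zeta\,d(\Delta f)\ge-\int_{\{f<t\}}|\nabla f||\nabla\zeta|.
\]
The right-hand side tends to $0$ with $t$.
\end{proof}

A one-sided NTA domain is one that satisfies the interior corkscrew and Harnack chain conditions. A measure $\sigma$ on $\partial\Omega$ is $d$-Ahlfors regular if $\sigma(\Delta(x,t))\approx t^d$ for $x\in\partial\Omega$ and $t\le\diam\Omega$. The constants in these conditions, together with $n$ and $d$, are the geometric constants. Bounded Lipschitz domains are included, with $d=n-1$.

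\begin{thm}[{\cite[Sections 4 and 6]{MP}}]\label{thm:MP}
Let $(\Omega,\sigma)$ be as above, with $\Omega$ bounded and $n-2<d<n$. Let $0\le a\in L^q(\sigma)$, $q>\frac d{d-n+2}$, $a\not\equiv0$.
\begin{enumerate}
\item[(i)] For each Borel set $A\subset\partial\Omega$, the function $h(Y)=\omega_a^Y(A)$ on $\Omega$ takes values in $[0,1]$, belongs to $W^{1,2}(\Omega)$, extends continuously to $\overline\Omega$, and satisfies
\[
\int_\Omega\nabla h\cdot\nabla\zeta+\int ah\zeta\,d\sigma=\int_Aa\zeta\,d\sigma,\qquad\zeta\in W^{1,2}(\Omega).
\]
\item[(ii)] For $X\in\Omega$ there is a Green function $0\le G\in W^{1,1}(\Omega)\cap C(\overline\Omega\setminus\{X\})$, which lies in $W^{1,2}$ away from $X$. The probability measure $\omega_a^X$ equals $aG\,d\sigma$, and
\begin{equation}\label{eqn:Green}
\int_\Omega\nabla G\cdot\nabla\zeta+\int\zeta\,d\omega_a^X=\zeta(X),\qquad\zeta\in C^\infty(\R^n).
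\end{equation}
\item[(iii)] There are $\Lambda>1$, $p_0>0$ and $C$, depending only on the geometric constants, with the following property. Let $x\in\partial\Omega$ and $2\Lambda t<\diam\Omega$. If $f\in W^{1,2}(\Omega)$ is positive and $\int_\Omega\nabla f\cdot\nabla\zeta\ge0$ for all $0\le\zeta\in W^{1,2}(\Omega)$ vanishing outside a compact subset of $B(x,2\Lambda t)$, then
\[
\Bigl(\fint_{\Delta(x,t)}f^{p_0}\,d\sigma\Bigr)^{1/p_0}\le C\inf_{\Omega\cap B(x,t/2)}f .
\]
\end{enumerate}
\end{thm}

By density, \eqref{eqn:Green} also holds for $\zeta\in W^{1,2}(\Omega)$ vanishing near $X$.

\section{Existence of Cantor sets}
\begin{defn}\label{def:eta}
For $\beta>0$ and $0<r<1$, let $\eta(\beta,r)$ be the supremum of $(\Delta v)([Z]_r)$ over all nonempty sets $Z\subset\overline B(0,1)$ and all subharmonic functions $v$ on $B(0,4)$ such that
\begin{equation}\label{eqn:adm}
0\le v\le\bigl(r^2+\dist(\cdot,Z)\bigr)^\beta .
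\end{equation}
\end{defn}

Put $R_0=4\sqrt n$. Given finitely many contractions $S_i(x)=x_i+\rho_ix$ with attractor $K$, and a word $\ii=i_1\cdots i_k$, we write $S_\ii=S_{i_1}\circ\dots\circ S_{i_k}$, $\rho_\ii=\rho_{i_1}\cdots\rho_{i_k}$ and $K_\ii=S_\ii(K)$.

\begin{prp}\label{prp:Cantor}
Let $\beta\ge1/2$ and $0<D<n-2+\beta$, and assume that $\limsup_{r\to0}\eta(\beta,r)>0$. Then there are contractions $S_i$ as above such that:
\begin{enumerate}
\item[(i)] the balls $S_i(B(0,4R_0))$ are disjoint and contained in $B(0,R_0)$, and $\Capa K>0$;
\item[(ii)] $U_K\le C\rho_\ii^{2-n}\mu_K(K_\ii)$ on $S_\ii(B(0,4R_0))$, for all words $\ii$;
\item[(iii)] the sum of $\mu_K(K_\ii)$ over all words with $\mu_K(K_\ii)>\rho_\ii^D$ is finite.
\end{enumerate}
In particular, $D_n\ge D$.
\end{prp}

\begin{proof}
Set $D_0=n-2+\beta$ and $p=D_0/\beta>1$. We shall choose first a small $\eps>0$ and then a small $r$. Until the end of Step 5, constants do not depend on $\eps$ or $r$, and $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly in $r$. We write $L=\log(1/r)$.

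\smallskip\noindent\emph{Step 1: normalization.}
Take $(v,Z)$ as in Definition \ref{def:eta}, with $r$ small and $(\Delta v)([Z]_r)$ bounded below. Let $g=C_0(1-(2/|x|)^{n-2})$, where $C_0$ is so large that $g>6^\beta$ for $|x|\ge3$. Replace $v$ by $\max(v,g)/C_0$ in $B(0,4)$ and by $g/C_0$ outside. In $B(0,2)$ this only divides $v$ by $C_0$. We may therefore assume that \eqref{eqn:adm} holds on $\R^n$ and that
\[
v=1-N*\mu,\qquad\mu(\R^n)=\Capa\overline B(0,2),\qquad\mu([Z]_r)\ge\eta_0,
\]
where $\mu$ is supported in $\overline B(0,3)$ and $\eta_0>0$ does not depend on $r$.

\smallskip\noindent\emph{Step 2: smoothing.}
Choose a smooth function $\lambda:\R^n\to(0,1]$, equal to $1$ outside $B(0,2)$, with
\[
\lambda\approx\min\bigl(1,r+\dist(\cdot,Z)\bigr),\qquad|\nabla\lambda|+\lambda|\nabla^2\lambda|\le C.
\]
One obtains $\lambda$ by smoothly truncating a regularized distance to $\overline Z\times\{r\}$ in $\R^{n+1}$. Let $\mathbf Q=[-4,4]^n$, and let $H=H(n)$ be a large constant. Let $z$ be the finite energy solution, vanishing at infinity, of
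\[
-\Delta z+H\lambda^{-2}\1_{\mathbf Q}\,z=\mu .
\]
Then $0<z\le N*\mu$. Put
\[
d\nu=H\lambda^{-2}\1_{\mathbf Q}\,z\,dx,\qquad w=v+z=1-N*\nu,\qquad\tau=\nu(\R^n).
\]
We have $v\le w\le1$, hence $\tau\le\mu(\R^n)$. Also $0\le\Delta w\le H\lambda^{-2}w$, so the Harnack inequality and interior estimates give
\begin{equation}\label{eqn:slow}
w>0,\qquad|\nabla w|\le Cw/\lambda .
\end{equation}

Test the equation of $z$ with $h=\log(1/\lambda)$. As $|\lambda^2\Delta h|\le C$, we get $\int h\,d\mu\le\int h\,d\nu+C$. Since $h\ge L-C$ on $[Z]_r$, for small $r$ we have
\begin{equation}\label{eqn:deep}
0\le h\le2L,\qquad\int h\,d\nu\ge\tfrac12\eta_0L,\qquad\tau\ge\tfrac14\eta_0 .
\end{equation}

We claim that
\begin{equation}\label{eqn:pack}
\int_{\mathbf Q}w^p\lambda^{-n}\le CL .
\end{equation}
We first prove this for $v$. Given $x\in\mathbf Q$, choose $y\in Z$ and $t\approx\lambda(x)$ with $|x-y|\le t/2$. Define $\rho\ge r^2$ by $\rho^{D_0}=\mu(B(y,t))+r^{2D_0}$. By \eqref{eqn:adm}, $M_v(y,\rho)\le(2\rho)^\beta$. Using monotonicity if $\rho\ge t$, and \eqref{eqn:drop} if $\rho<t$, we find $M_v(y,t)\le C\rho^\beta$. By \eqref{eqn:upper},
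\[
v(x)^p\le C\rho^{D_0}\le C\mu\bigl(B(x,C\lambda(x))\bigr)+Cr^{2D_0}.
\]
Multiply by $\lambda^{-n}$ and integrate. By Fubini's theorem, each of the $O(L)$ regions where $\lambda\approx2^{-j}$ contributes at most $C$ to the first term. The second term contributes $Cr^{2D_0-n}\le C$. Hence $\int_{\mathbf Q}v^p\lambda^{-n}\le CL$.

To pass to $w$, note that in $\mathbf Q$, by convexity,
\[
\Delta(w^p)\ge pw^{p-1}H\lambda^{-2}(w-v)\ge H\lambda^{-2}(w^p-v^p).
\]
Test with $\zeta\lambda^{2-n}$, where $\zeta\in C_c^\infty(B(0,4))$ is a cutoff equal to $1$ on $B(0,3)$:
\[
H\int\zeta\lambda^{-n}(w^p-v^p)\le C(n)\int_{B(0,2)}w^p\lambda^{-n}+C(n).
\]
The choice $H=2C(n)$ gives \eqref{eqn:pack}.

\smallskip\noindent\emph{Step 3: replacing $\nu$ by small obstacles.}
Partition $\mathbf Q$ into the maximal dyadic cubes $Q_i$ whose side satisfies $\ell_i\le\eps^2\inf_{Q_i}\lambda$. Let $x_i$ be the center of $Q_i$, $w_i=w(x_i)$ and $m_i=\nu(Q_i)>0$. Then $\ell_i\approx\eps^2\lambda(x_i)$ and $m_i\le C\eps^4\ell_i^{n-2}w_i$. Define $\rho_i$ by
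\begin{equation}\label{eqn:rho}
\tau\rho_i^{n-2}=(1+\sqrt\eps)\,m_i/w_i,
\end{equation}
and let $S_i(x)=x_i+\rho_ix$. By \eqref{eqn:deep}, $(\rho_i/\ell_i)^{n-2}\le C\eps^4$. So there is $T=T(\eps)$, tending to infinity as $\eps\to0$, with $S_i(B(0,T))\subset Q_i$ for all $i$. We assume that $\sqrt T>4R_0$.

Let $F\subset\overline B(0,R_0)$ be compact with $\Capa F\ge\tau$, and put $F_i=S_i(F)$ and $F'=\bigcup_iF_i$. We claim that
\begin{equation}\label{eqn:replace}
\Capa F'\ge\tau,\qquad\mu_{F'}(F_i)\le(1+o(1))\,\frac{m_i}\tau\,\Capa F .
\end{equation}

Let $e_i=\mu_{F_i}/\Capa F_i$. Let $\psi_i$ be the Green potential in the ball $B_i=B(x_i,\ell_i/\eps)$, extended by zero, of the signed measure
\[
\alpha_i=\nu|_{Q_i}-(1+C_1\eps)m_ie_i .
\]
Then $\Delta\psi_i=-\alpha_i+\widehat\alpha_i$, where $\widehat\alpha_i$ is the balayage of $\alpha_i$ onto $\partial B_i$. The Poisson kernel of $B_i$ varies by a factor $1+O(\eps)$ as its pole ranges over $Q_i$. Hence $\widehat\alpha_i\le0$ if $C_1=C_1(n)$ is large enough. It follows that
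\[
W=w+\sum_i\psi_i
\]
is superharmonic off $F'$. It is bounded, and it equals $w$ near infinity.

Let $x\in\frac12Q_i$. If $\psi_j(x)\ne0$, then $Q_j\subset B(x,C\eps\lambda(x))$, and in this ball $\nu$ has density at most $Cw_i\lambda(x)^{-2}$. For $j\ne i$ we also have $\dist(x,F_j)\ge c|x-y|$ for all $y\in Q_j$. Thus the potentials of all the $\nu|_{Q_j}$, and those of the $m_je_j$ with $j\ne i$, add up at $x$ to at most
\[
C\int_{B(x,C\eps\lambda(x))}N(x-y)\,d\nu(y)\le C\eps^2w_i .
\]
The remaining potential, that of $m_ie_i$, is at most $m_i/\Capa F_i\le w_i/(1+\sqrt\eps)$. Together with \eqref{eqn:slow}, this gives, for small $\eps$,
\[
0\le W\le(1+C\eps^2)w_i\qquad\text{on }\tfrac12Q_i .
\]
By the minimum principle, $U_{F'}\le W$ off $F'$. Comparing the two functions at infinity, we get $\Capa F'\ge\tau$. On the boundary of $\frac12Q_i$ we have $U_{F_i}\ge1-C\eps^4$, and therefore $U_{F'}\le(1+o(1))w_iU_{F_i}$. Lemma \ref{lem:compare} now gives $\mu_{F'}(F_i)\le(1+o(1))w_i\rho_i^{n-2}\Capa F$. By \eqref{eqn:rho}, this proves \eqref{eqn:replace}.

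\smallskip\noindent\emph{Step 4: the Cantor set.}
Starting from $\overline B(0,R_0)$, the operation $F\mapsto F'$ produces a decreasing sequence of compact sets of capacity at least $\tau$. Their intersection is $K$, so $\Capa K\ge\tau$ and (i) holds. Put $\pi_i=m_i/\tau$, so that $\sum\pi_i=1$. Applying \eqref{eqn:replace} to $F=K$, we get
\[
\mu_K(K_i)\le(1+o(1))\,\pi_i\,\mu_K(K).
\]

By induction on the length of $\ii$, the ball $S_\ii(B(0,T))$ meets $K$ only in $K_\ii$. Hence $U_K\circ S_\ii$ is positive and harmonic in $B(0,T)\setminus K$, and vanishes q.e.\ on $K$. A positive harmonic function in $\{R_0<|x|<T\}$ is constant on the sphere $\{|x|=\sqrt T\}$, up to a factor $1+o(1)$. This follows by rescaling and compactness, because positive harmonic functions on $\R^n\setminus\{0\}$ are radial. On the same sphere $U_K=1-o(1)$. By Lemma \ref{lem:compare}, there is $c_\ii>0$ such that
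\[
U_K\circ S_\ii=(1+o(1))\,c_\ii U_K\qquad\text{in }B(0,\sqrt T),
\]
and the Riesz measures satisfy the same relation. Taking total masses, $c_\ii\approx\rho_\ii^{2-n}\mu_K(K_\ii)$, which gives (ii). Taking the masses of the sets $K_j$, we get
\begin{equation}\label{eqn:Bern}
\mu_K(K_{\ii j})\le(1+\eps')\,\pi_j\,\mu_K(K_\ii),\qquad\eps'=o(1).
\end{equation}

\smallskip\noindent\emph{Step 5: choice of the parameters.}
Let $\delta=D_0-D$, $t=1/L$ and $s=t\beta/(n-2)$. By \eqref{eqn:rho}, $\rho_i^{n-2}\ge\pi_i/w_i$, and so
\[
\pi_i^{1+t}\rho_i^{-tD}\le\pi_i^{1-s}\rho_i^{t\delta}w_i^{ps}.
\]
By H\"older's inequality and $\rho_i\le1$,
\[
\sum_i\pi_i^{1+t}\rho_i^{-tD}\le\Bigl(\sum_i\pi_i\rho_i^{t\delta}\Bigr)^{1-s}\Bigl(\sum_iw_i^p\Bigr)^s .
\]
We have $\rho_i\le\inf_{Q_i}\lambda$, and $e^{-\delta y}\le1-c_\delta y$ for $0\le y\le2$. Hence \eqref{eqn:deep} gives
\[
\sum_i\pi_i\rho_i^{t\delta}\le\frac1\tau\int e^{-\delta h/L}\,d\nu\le1-c_2,
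\]
with $c_2>0$ independent of $\eps$ and $r$. By \eqref{eqn:slow} and \eqref{eqn:pack}, $\sum_iw_i^p\le C\eps^{-2n}L$. For fixed $\eps$, the $s$-th power of this bound tends to $1$ as $r\to0$. We can thus fix $\eps$, and then $r$, so that
\[
\Theta:=(1+\eps')^2\sum_i\pi_i^{1+t}\rho_i^{-tD}<1 .
\]
By \eqref{eqn:Bern}, the sum of $\mu_K(K_\ii)^{1+t}\rho_\ii^{-tD}$ over the words of length $k$ is at most $C\Theta^k$. This implies (iii).

\smallskip
It remains to bound $D_n$. By (iii) and the Borel--Cantelli lemma, for $\mu_K$-a.e.\ $x$ we have $\mu_K(K_\ii)\le\rho_\ii^D$ for all long words with $x\in K_\ii$. Given a small $\rho$, take the longest such word with $\rho_\ii\ge\rho$. Then $B(x,\rho)\cap K\subset K_\ii$, so $\mu_K(B(x,\rho))\le(\rho/\min_i\rho_i)^D$. Consequently $\mu_K$ does not charge sets of dimension less than $D$. By Lemma \ref{lem:compare}, $\mu_K$ is comparable on $K$ to the harmonic measure of the domain $\R^n\setminus K$. Hence $D_n\ge D$.
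\end{proof}

\section{Order of vanishing of subharmonic functions}
We now show that any decay of $\eta(\beta',r)$ improves to a power estimate.

\begin{lem}\label{lem:improve}
Let $\beta'\ge1/2$, and assume that $\eta(\beta',r)\to0$ as $r\to0$. Then \eqref{eqn:vanish} holds for every $\beta>\beta'$.
\end{lem}

\begin{proof}
We only consider points $x\in B(0,1)$ in the support of $\mu$. For these points, put
\[
V_j(x)=M_v(x,2^{-j})>0,\qquad\xi_j(x)=\log_2\frac{V_j(x)}{V_{j+1}(x)}\ge0 .
\]
By \eqref{eqn:drop},
\begin{equation}\label{eqn:thick}
\xi_j(x)\ge\tfrac12\quad\Longrightarrow\quad V_j(x)\le C2^{j(n-2)}\mu(B(x,2^{-j})).
\end{equation}

Say that a set $E$ is \emph{$(j,m,\theta)$-rare} if
\[
\mu([A]_{2^{-j-m}})\le\theta\,\mu([A]_{2^{-j}})\qquad\text{for all }A\subset E.
\]
Suppose that $E_l$ is $(j_l,m,\theta_l)$-rare for $1\le l\le k$, and that $j_{l+1}\ge j_l+m$. Applying the definition repeatedly to $A=\bigcap_lE_l$, we get
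\begin{equation}\label{eqn:product}
\mu\Bigl(\bigcap_lE_l\Bigr)\le\mu(B(0,2))\prod_l\theta_l\le C\prod_l\theta_l .
\end{equation}
We shall use two families of rare sets. In both cases $s=2^{-j}$.

\smallskip\noindent\emph{(a) For $g\ge1$, the set $\{\xi_j\ge g\}$ is $(j,3,C2^{-g})$-rare.}
For $y$ in this set, \eqref{eqn:upper} and \eqref{eqn:thick} give $\mu(B(y,s/4))\le C2^{-g}\mu(B(y,s))$. It suffices to sum over a maximal $s/8$-separated subset of $A$.

\smallskip\noindent\emph{(b) For each $\theta>0$ there is $m$, independent of $v$ and $j$, such that
\[
P_j=\{V_{j+i}\le2^{-\beta'i}V_j\ \text{ for }1\le i\le m\}
\]
is $(j,m,\theta)$-rare.}
Let $A\subset P_j$, and let $y$ range over a maximal $s/100$-separated subset of $A$. Put
\[
A_y=A\cap B(y,s/100),\qquad M_y=s^{2-n}\mu\bigl(B(y,2s)\cap[A]_s\bigr).
\]
By \eqref{eqn:thick}, $V_j\le CM_y$ on $A_y$. By the definition of $P_j$ and \eqref{eqn:upper},
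\[
v\le CM_y\bigl(2^{-m}+\dist(\cdot,A_y)/s\bigr)^{\beta'}\qquad\text{on }B(y,4s/100).
\]
After rescaling, Definition \ref{def:eta} applies with $r=2^{-m/2}$. When $2^{-m/2}\le1/100$, it gives
\[
\mu([A_y]_{2^{-m}s})\le C\eta(\beta',2^{-m/2})\,\mu\bigl(B(y,2s)\cap[A]_s\bigr).
\]
The balls $B(y,2s)$ have bounded overlap, so (b) follows by summing over $y$ and taking $m$ large.

\smallskip
Let $5\eps=\beta-\beta'$ and $2^{-k}\le r<2^{-k+1}$, where we may assume that $k$ is large. Let $g_0$ be a large integer. We split the points with $M_v(x,r)\le r^\beta$ into three classes.

The first class consists of the points with $V_0\le2^{-\eps k}$. By \eqref{eqn:upper} and a covering, it has measure at most $C2^{-\eps k}$.

The second class consists of the points with $\sum_{j<k}\xi_j\1_{\{\xi_j\ge g_0\}}\ge\eps k$. For such a point, the integers $\lfloor\xi_j\rfloor\1_{\{\xi_j\ge g_0\}}$ add up to at least $\eps k/6$ along one residue class of $j$ modulo $3$. We sum over the possible values of these integers, using (a) and \eqref{eqn:product}. The measure of the class is at most
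\[
C2^{-\eps k/12}\Bigl(1+C\sum_{g\ge g_0}2^{-g/2}\Bigr)^k\le C2^{-\eps k/24},
\]
once $g_0$ is fixed large enough.

For the remaining points, put $\xi_l'=\xi_l\1_{\{\xi_l<g_0\}}$ and $\Sigma_j=\sum_{j\le l<k}(\xi_l'-\beta')$. Then
\[
\Sigma_k=0,\qquad\Sigma_0\ge2\eps k,\qquad\Sigma_j-\Sigma_{j+1}\le g_0 .
\]
As $j$ decreases, the running maximum of $\Sigma_j$ grows by at most $g_0$ at each step. So there are at least $2\eps k/g_0$ indices $j<k$ with $\Sigma_j\ge\max_{j<i\le k}\Sigma_i$. Fix $m$ by (b), with $\theta=4^{-g_0/\eps}$. The point belongs to $P_j$ for each of these indices with $j\le k-m$. For large $k$, at least $\eps k/(g_0m)$ of them lie in one residue class modulo $m$. By \eqref{eqn:product}, the third class has measure at most
\[
Cm\,2^{k/m+1}\,\theta^{\eps k/(g_0m)}\le Cm\,2^{-k/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Let $D_n-n+2<\beta'<\beta$. Then $\beta'>1$, and Proposition \ref{prp:Cantor} shows that $\eta(\beta',r)\to0$. Lemma \ref{lem:improve} gives \eqref{eqn:vanish}.

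Conversely, suppose that \eqref{eqn:vanish} holds for some $\beta>0$. Let $\Omega$ be any domain, $X\in\Omega$, and $v=N(\cdot-X)-N*\omega_\Omega^X$. This is the Dirichlet Green function extended by zero. Away from $X$ it is nonnegative, locally bounded and subharmonic. Its Riesz measure is $\mu=\omega_\Omega^X$, and $v=0$ $\mu$-a.e.

Let $\beta_1>\beta$. By \eqref{eqn:vanish}, rescaled, and the Borel--Cantelli lemma, for $\mu$-a.e.\ $x$ we have $M_v(x,2^{-k})>2^{-k\beta_1}$ for all large $k$. By \eqref{eqn:jensen}, it follows that $\limsup_{\rho\to0}\rho^{-D}\mu(B(x,\rho))=\infty$ for $\mu$-a.e.\ $x$, whenever $D>n-2+\beta_1$. By the Vitali covering lemma, $\dim\omega_\Omega\le D$. Hence $D_n\le n-2+\beta$.
\end{proof}

\begin{cor}\label{cor:Cantor}
For each $0<D<D_n$ there is a set $K$ with properties \textup{(i)--(iii)} of Proposition \ref{prp:Cantor}.
\end{cor}

\begin{proof}
Choose $\beta\ge1/2$ with $D<n-2+\beta<D_n$. By Lemma \ref{lem:improve} and the last assertion of Theorem \ref{thm:vanish}, $\eta(\beta,r)$ does not tend to $0$.
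\end{proof}

\section{Estimates for Robin solutions}
In the first two lemmas, $\Omega$ and $a$ are as in Theorem \ref{thm:main}, with $X=0$ and $r\le1/20$. We write $\omega=\omega_a^0$, and we let $u$ be the Robin Green function $G$, extended by zero. Put
\[
k(x)=c\,r^{-n}\exp\Bigl(-\tfrac12\sqrt{1+|x|^2/r^2}\Bigr),\qquad\Phi=N-N*k,
\]
where $c$ is chosen so that $\int k=1$. Note that $|\nabla k|\le k/(2r)$.

\begin{lem}[Subharmonic regularization]\label{lem:regularize}
The function $v=u*k+\Phi$ satisfies $0<v\le N$ and $\Delta v=\mu-\delta_0$, where
\begin{equation}\label{eqn:mu}
\tfrac12\,k*\omega\le\mu\le\tfrac32\,k*\omega .
\end{equation}
Moreover, $|\nabla v|\le Cv/r$ on $\{|x|\ge1/2\}$, and for all $x$
\begin{equation}\label{eqn:close}
\fint_{B(x,3r)}|v-u|\le Cr^2\,(k*\omega)(x).
\end{equation}
Here $C$ depends only on $n$.
\end{lem}

\begin{proof}
Let $\mathbf n$ be the outer unit normal. For a test function $\zeta$, the divergence theorem and \eqref{eqn:Green} give
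\[
\int u\,\Delta\zeta=\int\zeta\,d\omega-\zeta(0)+\int G\,\partial_{\mathbf n}\zeta\,d\sigma .
\]
Since $G\,d\sigma=a^{-1}d\omega$, this says that
\[
\Delta u+\delta_0=\omega-\Div(a^{-1}\mathbf n\,\omega)=:\Xi .
\]
As $\Delta\Phi=k-\delta_0$, we obtain $\Delta v=k*\Xi-\delta_0$ and $v-u=\Phi*\Xi$. Now
\[
(k*\Xi)(x)=\int\bigl(k(x-y)-a(y)^{-1}\mathbf n(y)\cdot\nabla k(x-y)\bigr)\,d\omega(y),
\]
and $a^{-1}|\nabla k|\le k/2$. This proves \eqref{eqn:mu}. The function $v-N$ is subharmonic and vanishes at infinity, so $v\le N$.

By Newton's theorem,
\[
\Phi(x)=\int_{|y|>|x|}\bigl(N(x)-N(y)\bigr)k(y)\,dy,\qquad|\nabla\Phi(x)|=|\nabla N(x)|\int_{|y|>|x|}k .
\]
Hence $0<\Phi\le N$ and $|\nabla\Phi|\le|\nabla N|$. For $|x|\ge r$ we have $\Phi\approx r^2k$ and $|\nabla\Phi|\approx rk$. Since also $|\nabla(u*k)|\le(u*k)/(2r)$, the gradient bound follows. The same estimates give
\[
\fint_{B(x,3r)}(\Phi+r|\nabla\Phi|)(z-y)\,dz\le Cr^2k(x-y).
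\]
Integrating against $d\omega(y)$, we get \eqref{eqn:close}.
\end{proof}

\begin{lem}[Flux at thick points]\label{lem:thick}
If $x\in\partial\Omega$ is $(r,c_0)$-thick, then
\[
c_0\,v(x)\le C(n)\,r^2(k*\omega)(x).
\]
\end{lem}

\begin{proof}
Let $B=B(x,3r)$ and $m=\frac12\inf_Bv$, so that $m\approx v(x)$. Put
\[
\theta=r^2(k*\omega)(x)/m,\qquad f=(1-u/m)_+ .
\]
We must show that $c_0\le C\theta$. By the definition of $\theta$ and by \eqref{eqn:close},
\[
\omega(B)\le C\theta mr^{n-2},\qquad|\{f>0\}\cap B|\le C\theta r^n .
\]
Let $\zeta\in C_c^\infty(B)$ be a cutoff equal to $1$ on $B(x,2r)$, with $|\nabla\zeta|\le C/r$. Testing \eqref{eqn:Green} with $\zeta^2f$, we find $m\int_\Omega\nabla f\cdot\nabla(\zeta^2f)\le\omega(B)$. Therefore
\[
\int_\Omega\zeta^2|\nabla f|^2\le C\theta r^{n-2}.
\]
The function $g=\zeta f$ belongs to $BV(\R^n)$, and its jump across $\partial\Omega$ is at most $\zeta G/m$. As $G\,d\sigma\le r\,d\omega$, the Cauchy--Schwarz inequality gives
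\[
|Dg|(\R^n)\le\int f|\nabla\zeta|+\int_{\Omega\cap\{f>0\}}\zeta|\nabla f|+\frac rm\,\omega(B)\le C\theta r^{n-1}.
\]
By the coarea formula, there is $t\in(0,1)$ such that $Y=\{g>t\}$ has perimeter at most $C\theta r^{n-1}$.

We conclude as in the boxing inequality \cite{Gus}. The bounded set $Y$ contains $B(x,2r)\setminus\overline\Omega$. So it has lower density at least $1/2$ at $\HH^{n-1}$-almost every point of $B(x,r)\setminus\Omega$. Each such point is the center of a ball in which $Y$ has density exactly $1/4$. By the relative isoperimetric inequality and the Vitali covering lemma,
\[
\HH^{n-1}_\infty(B(x,r)\setminus\Omega)\le C\operatorname{Per}(Y)\le C\theta r^{n-1}.\qedhere
\]
\end{proof}

For fractal boundaries we use a different estimate. It says that a particle which reaches the boundary is absorbed within a distance of order $r$.

\begin{lem}[Decay above the scale $r$]\label{lem:decay}
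Under the assumptions of Theorem \ref{thm:ADR}, let $x\in\partial\Omega$ and $r\le s\le1$. Let $A\subset\partial\Omega\setminus B(x,s)$ be a Borel set, and let $h$ be the function of Theorem \ref{thm:MP}\,\textup{(i)}. Then $h(x)\le C(r/s)^\alpha$, where $C$ and $\alpha>0$ depend only on $\vartheta$ and the geometric constants.
\end{lem}

\begin{proof}
Let $C_2r\le t\le s/(2\Lambda)$, with $C_2$ large, and let $M=\sup_{\Omega\cap B(x,2\Lambda t)}h$. Testing the equation of $h$ with $\zeta^2h$, for a cutoff $\zeta$ supported in $B(x,2t)$, we get
\[
\int_{\Delta(x,t)}ah^2\,d\sigma\le CM^2t^{n-2}.
\]
Let $Y=\{y\in\Delta(x,t):a(y)\ge r^{n-2-d}\}$. Packing disjoint surface balls of radius $r$ in $\Delta(x,t)$, we see that $\sigma(Y)\ge c\vartheta t^d$. Hence
\[
\fint_Yh^2\,d\sigma\le C\vartheta^{-1}(r/t)^{d-n+2}M^2\le M^2/8
\]
if $C_2$ is large enough. Thus $h\le M/2$ on at least half of $Y$.

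For $0\le\zeta$ supported in $B(x,2\Lambda t)$ we have $\int_\Omega\nabla(M-h)\cdot\nabla\zeta=\int ah\zeta\,d\sigma\ge0$. We apply Theorem \ref{thm:MP}\,(iii) to $(M-h)_++\eps$ and let $\eps\to0$. This gives $\sup_{\Omega\cap B(x,t/2)}h\le(1-c)M$. The lemma follows by iteration.
\end{proof}

\section{Harmonic measure and active zones}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $X=0$ and that $r$ is small. Let $\beta=D-n+2$, and let $v$ and $\mu$ be as in Lemma \ref{lem:regularize}. Put $F=\{x\in\partial\Omega:v(x)<r^\beta\}$.

By the gradient bound, $M_v(\cdot,r)\le Cr^\beta$ on $[F]_r$. We cover $[F]_r$ by $C(n,R)$ balls of radius $1/10$ centered on $\partial\Omega$. On the concentric balls of radius $4/10$, the function $v$ is subharmonic and bounded by $C(n)$. Theorem \ref{thm:vanish}, rescaled and applied with an exponent between $D_n-n+2$ and $\beta$, gives $\mu([F]_r)\le Cr^\kappa$. By the lower bound in \eqref{eqn:mu},
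\[
\omega(F)\le C\mu([F]_r)\le Cr^\kappa .
\]

Let $\{y_i\}$ be a maximal $r$-separated set of $(r,c_0)$-thick points of $\partial\Omega\setminus F$, and let $E=\bigcup_iB(y_i,r)$. Every thick point outside $E$ lies in $F$. By Lemma \ref{lem:thick}, $r^n(k*\omega)(y_i)\ge c\,r^{n-2+\beta}=c\,r^D$ for each $i$. On the other hand,
\[
\sum_ir^n(k*\omega)(y_i)\le C\int k*\omega=C .
\]
So there are at most $Cr^{-D}$ points $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $0<D'<D_n$ such that
\[
D<D'':=n-\tfrac{1+\gamma}2(n-D'),
\]
and let $K$ be given by Corollary \ref{cor:Cantor} for the exponent $D'$. Constants may now depend on $K$, but not on $r$. Put $s=r^{(1+\gamma)/2}\ge r$, so that $as^2=r$.

Let $\mathcal S$ be the set of minimal words with $\rho_\ii\le s$. For $\ii\in\mathcal S$, the ball $B_\ii=S_\ii(B(0,R_0))$ has radius comparable to $s$, and the balls $4B_\ii$ are disjoint. Fix $X$ with $|X|=4R_0$. Let $G'$ be the Dirichlet Green function, with pole $X$, of
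\[
\Omega'=B(0,8R_0)\setminus\bigcup_{\ii\in\mathcal S}\overline{B_\ii},
\]
and let $\phi_\ii=\omega_{\Omega'}^X(\partial B_\ii)$. By \eqref{eqn:jensen} and the Harnack inequality,
\begin{equation}\label{eqn:annulus}
G'\approx s^{2-n}\phi_\ii\qquad\text{on }A_\ii:=2B_\ii\setminus\tfrac32B_\ii .
\end{equation}
The maximum principle gives $G'\le CU_K$ in $\Omega'\cap B(0,2R_0)$. Hence $\phi_\ii\le C\mu_K(K_\ii)$, by Proposition \ref{prp:Cantor}\,(ii). Also $\sum_\ii\phi_\ii$ is at least the harmonic measure of $K$ in $B(0,8R_0)\setminus K$, which is a positive constant. The lengths of the words in $\mathcal S$ tend to infinity as $r\to0$. By Proposition \ref{prp:Cantor}\,(iii), for small $r$ there is thus $\mathcal S_0\subset\mathcal S$ with
\begin{equation}\label{eqn:good}
\sum_{\ii\in\mathcal S_0}\phi_\ii\ge c,\qquad\phi_\ii\le Cs^{D'}\quad\text{for }\ii\in\mathcal S_0 .
\end{equation}

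We now define $\Omega$. Tile $\R^n$ by cubes of side $c_1r$, with $c_1$ small. For each cube contained in some $B_\ii$, $\ii\in\mathcal S$, remove from $B(0,8R_0)$ the concentric closed ball of radius $c_1r/4$. We call these balls holes. Each $B_\ii$ contains about $(s/r)^n$ holes, and every point of $\partial\Omega$ is $(r,c)$-thick. Let $G$ be the Robin Green function of $\Omega$. It is positive on $\overline\Omega$ by Hopf's lemma, and $G\ge G'$ in $\Omega'$.

Fix $\ii\in\mathcal S_0$ and let $f=\log G$. We test \eqref{eqn:Green} with $\zeta^2/G$, where $\zeta$ is a cutoff equal to $1$ on $2B_\ii$ and supported in $3B_\ii$. This gives
\[
\int_{\Omega\cap2B_\ii}|\nabla f|^2\le Cs^{n-2}+Ca\,\sigma(B_\ii)\le Cs^{n-2},
\]
because $a\,\sigma(B_\ii)\approx as^n/r=s^{n-2}$. Extend $f$ into each hole from the surrounding cube, with comparable energy. Let $\bar f$ be the mean of $f$ on $A_\ii$, and let $f_J$ be its mean on the boundary of a hole $J$. By the trace inequality in each cube and the Poincar\'e inequality in $2B_\ii$,
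\[
\sum_{J\subset B_\ii}r^n|f_J-\bar f|^2\le C\int_{2B_\ii}\bigl(|f-\bar f|^2+r^2|\nabla f|^2\bigr)\le Cs^n .
\]
So $f_J\ge\bar f-C$ for at least half of the holes in $B_\ii$. For these holes, Jensen's inequality and \eqref{eqn:annulus} give
\[
\omega_a^X(\partial J)=a\int_{\partial J}G\,d\sigma\ge c\,ar^{n-1}s^{2-n}\phi_\ii=c\,(r/s)^n\phi_\ii .
\]

By \eqref{eqn:good}, these lower bounds add up to at least a positive constant, and each of them is at most $C(r/s)^ns^{D'}=Cr^{D''}$. A union $E$ of $r^{-D}$ balls of radius $r$ meets at most $Cr^{-D}$ holes. Therefore
\[
\omega_a^X(\partial\Omega\setminus E)\ge c-Cr^{D''-D},
\]
which is at least $c/2$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADR}]
We may assume that $r$ is small. Choose $\beta>D_n-n+2$ and $0<\eps<1$ with $n-2+\beta+n\eps\le D$. Let $v$ be the Dirichlet Green function with pole $X$, extended by zero, and let
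\[
E_0=\{x\in\partial\Omega:\ M_v(x,r)\ge r^\beta\}.
\]
As in the proof of Theorem \ref{thm:main}, Theorem \ref{thm:vanish} gives $\omega_\Omega^X(\partial\Omega\setminus E_0)\le Cr^\kappa$.

Since $\partial\Omega$ is $d$-Ahlfors regular with $d>n-2$, the domain is regular for the Dirichlet problem and the boundary H\"older estimate holds \cite[Chapter 6]{HKM}. With \eqref{eqn:upper}, it gives $M_v(x,\theta r)\le\frac12M_v(x,r)$ for all $x\in\partial\Omega$ and some fixed $\theta>0$. By \eqref{eqn:drop},
\[
\omega_\Omega^X(B(x,r))\ge c\,r^{n-2+\beta}\qquad\text{for }x\in E_0 .
\]
Thus $E_0$ is covered by $Cr^{-(n-2+\beta)}$ balls of radius $r$. For $s=r^{1-\eps}$, the set $[E_0]_s$ is then contained in a union $E$ of at most $Cr^{-D}$ balls of radius $r$. In particular, $\sigma(E)\le Cr^{d-D}$.

Let $h(Y)=\omega_a^Y(\partial\Omega\setminus E)$. This function is harmonic in $\Omega$ and continuous up to the boundary. By Lemma \ref{lem:decay}, $h\le Cr^{\eps\alpha}$ on $E_0$. Hence
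\[
\omega_a^X(\partial\Omega\setminus E)=\int h\,d\omega_\Omega^X\le Cr^{\eps\alpha}+Cr^\kappa .\qedhere
\]
\end{proof}

\vspace{.5cm}
We close by comparing our results with recent work on the Dirichlet problem. We do not compute $D_n$, and we do not improve \eqref{eqn:BJ}, which enters only in the numerical consequences. Our exponent $\kappa$ is not explicit, and the endpoint $D=D_n$ is not treated. The paper \cite{BJ} describes $D_n$ through scale invariant random subharmonic functions, and is the closest in spirit to Theorem \ref{thm:vanish}; our proof does not use that description. The reduction to Cantor boundaries is due to Makarov in the plane and is discussed again in \cite{Gap}, so we claim no priority for the fact that Cantor sets nearly attain $D_n$. Finally, harmonic measure can have packing dimension $n$ \cite{GM}. This is why the single scale estimate \eqref{eqn:vanish} is stated for the potential, and why thickness is needed to turn it into a count of balls.

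\end{document}
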